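\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.5cm, right=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ztr}{\mathbb{Z}_{tr}}
\newcommand{\et}{\textup{\'et}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Rost nilpotence and the cone of a field extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Diaz's theorem that Rost nilpotence holds for threefolds over a perfect field whose zero-cycles are universally supported on a surface. The argument treats all primes at once. It shows that any product of eighteen correspondences that vanish over a field extension is zero.
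\end{abstract}

\section*{Introduction}

\noindent Fix a field $k$ and a smooth projective $k$-scheme $X$, with integral Chow motive $M(X)$. One says that $X$ satisfies the {\em Rost nilpotence principle} if an endomorphism of $M(X)$ is nilpotent as soon as it becomes zero over some extension of $k$. This property was discovered by Rost for quadrics \cite{R} (see also \cite{Br}), and it was extended to projective homogeneous varieties in \cite{CGM}. Gille established it for geometrically rational surfaces and, in characteristic $0$, for geometrically integral surfaces and certain threefolds \cite{Gi1, Gi2, Gi3}.

Rosenschon and Sawant \cite{RS} showed that, over a perfect field, such an endomorphism acts nilpotently on \'etale motivic cohomology once the exponential characteristic $p$ is inverted. Since $CH^{2}$ injects into its \'etale counterpart, this settles surfaces away from $p$. Diaz \cite{D1} supplied the $p$-primary part. He constructed actions of correspondences on logarithmic Hodge--Witt cohomology and on higher unramified cohomology, and checked them against the Hochschild--Serre, Bloch--Ogus and Bockstein sequences. Using resolution of singularities, he then reduced to surfaces the case of threefolds whose zero-cycles are universally supported on a surface. A gap in that reduction, concerning sums of nilpotent elements, is repaired in \cite{D2}.

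Our purpose is to prove Diaz's theorem directly, in the following slightly stronger form.

\begin{Thm}[=Theorem \ref{three}]\label{intro} Let $k$ be perfect, and let $X$ be a smooth projective $k$-scheme of dimension $\leq 3$ such that $CH_{0}(X)$ is universally supported in dimension $\leq 2$ (Definition \ref{def}). Then the ideal
\[ I = \ker \{ \End(M(X)) \to \End(M(X_{\overline{k}})) \} \]
satisfies $I^{18} = 0$, and the Rost nilpotence principle holds for $X$.
\end{Thm}

\noindent The main step is a factorization. For a finite extension $E/k$, let $C$ be the two-term complex $[\Spec E \to \Spec k]$. In Voevodsky's category, a correspondence that vanishes over $E$ factors through $M(X) \otimes M(C)$, and a product of $n$ of them factors through $M(X) \otimes M(C)^{\otimes n}$. \'Etale locally, $C^{\otimes n}$ sits in degree $-n$, so this object contributes nothing to \'etale cohomology with finite coefficients in degrees below $n$. The correspondences are applied {\em before} we pass to the \'etale topology. They never have to act on \'etale cohomology, and so the prime $p$ needs no separate construction. It follows that $I$ acts nilpotently on cycles of codimension $\leq 2$. A power of $I$ then kills one term in the decomposition of the diagonal from the left, and the other term from the right.

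Besides the basic properties of Voevodsky's category, we use two comparison theorems, due to Merkurjev--Suslin and to Geisser--Levine. Both also underlie the earlier proof. The proof of Theorem \ref{intro} does not use the theorem of \cite{RS}, the actions and compatibilities of \cite{D1}, resolution of singularities, or any known case of Rost nilpotence. The same factorization recovers Diaz's criterion in terms of higher unramified cohomology, which is valid in all dimensions (Corollary \ref{criterion}).

Several ideas are borrowed. Comparison with the \'etale topology in low weight is the strategy of \cite{RS}. Lifting torsion cycles along a Bockstein map and using the decomposition of Bloch and Srinivas \cite{BS} are as in \cite{D1}. Tensor powers of a cone are a familiar tool in descent theory (see \cite{MNN}), and here they serve as finite substitutes for the reduced \v{C}ech object of \cite{V3}. Lemma \ref{supp} is a version of Rost's filtration argument \cite{R, Br}, which Gille applied to threefolds in \cite{Gi3}. Nilpotence of the whole ideal $I$ has been studied by Gille \cite{Gi4} and Kumallagov \cite{Ku}. In particular, \cite[\S 4]{Ku} proves it in the setting of Theorem \ref{intro} for geometrically integral $X$ in characteristic $0$, using \cite{Gi2} and resolution of singularities, with an exponent that depends on the supporting surface.

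\subsection*{Conventions}
From now on $k$ is perfect. Schemes are separated and of finite type over the base field, and a subscript $F$ denotes base change to an extension $F/k$. Chow groups have integral coefficients, and $A[m]$ is the subgroup of $A$ killed by $m$. Motives are covariant. If $X$ is smooth and projective of pure dimension $d$, then $\End(M(X)) = CH^{d}(X \times X)$. The unit of this ring is the diagonal $\Delta$, and transposition $\gamma \mapsto \gamma^{t}$ reverses products \cite[\S 16.1]{F}.

\section{Preliminaries}
\noindent This section states the results that we quote.

\subsection{Voevodsky motives}
\noindent Let $Cor_{k}$ be the additive tensor category of smooth $k$-schemes and finite correspondences. Let $D^{-}$ be the bounded above derived category of Nisnevich sheaves with transfers, and let $DM$ be its $\mathbb{A}^{1}$-localization $DM^{\mathrm{eff}}_{-}(k)$. A bounded complex $P$ in $Cor_{k}$ represents an object $\Ztr(P)$ of $D^{-}$, whose image in $DM$ is written $M(P)$. The functor $M: K^{b}(Cor_{k}) \to DM$ is a triangulated tensor functor. The following facts hold integrally over every perfect field.

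\begin{itemize}
\item[(M1)] For $A = \Z$ or $\Z/m$ and $q \geq 0$, the motivic complex $A(q)$ is $\mathbb{A}^{1}$-local, so that
\[ \Hom_{D^{-}}(\Ztr(P), A(q)[i]) = \Hom_{DM}(M(P), A(q)[i]). \]
When $P$ is a smooth scheme $Y$, evaluation on $\mathrm{id}_{Y} \in \Ztr(Y)(Y)$ identifies this group with the Nisnevich, or equivalently Zariski, hypercohomology $H^{i}(Y, A(q))$. See \cite[Lectures 13 and 14]{MVW}.

\item[(M2)] For smooth $Y$ one has $H^{2q}(Y, \Z(q)) = CH^{q}(Y)$, compatibly with restriction to open subsets \cite{V2}. Effective Chow motives form a full tensor subcategory of $DM$, with Lefschetz motive $\Z(1)[2]$, and pull-back of cycles by a Chow correspondence is given by composition in $DM$. See \cite[Prop.~2.1.4]{V1} and \cite[\S 6.7]{BV}.

\item[(M3)] If $S$ is a smooth closed subscheme of pure codimension $e$ in a smooth scheme $W$, there is an exact Gysin triangle \cite[Prop.~3.5.4]{V1}
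\[ M(W \setminus S) \to M(W) \to M(S)(e)[2e] \to M(W \setminus S)[1]. \]
Moreover, the Tate twist is fully faithful on $DM$ \cite{V4}.
\end{itemize}

\subsection{Comparison with \'etale cohomology}
\noindent Forgetting transfers and sheafifying gives a triangulated functor $K \mapsto K_{\et}$ from $D^{-}$ to the derived category of \'etale sheaves of abelian groups on smooth $k$-schemes. No $\mathbb{A}^{1}$-localization is imposed on the target. For smooth $Y$, let
\[ \rho: H^{i}(Y, \Z/m(q)) \to H^{i}_{\et}(Y, \Z/m(q)) \]
be the change of topology map. If a class $u$ is viewed as a morphism $\Ztr(Y) \to \Z/m(q)[i]$ in $D^{-}$, then by naturality $\rho(u)$ is the image of $\mathrm{id}_{Y}$ under $u_{\et}$. In particular, $u_{\et} = 0$ implies $\rho(u) = 0$.

\begin{itemize}
\item[(E1)] If $m$ is invertible in $k$, then $\Z/m(q)_{\et} \cong \mu_{m}^{\otimes q}$ \cite[Th.~10.3]{MVW}. Moreover, $\rho$ is injective when $q \leq 2$ and $i \leq q+1$. For $q = 2$ this is the Merkurjev--Suslin theorem \cite{MS}, in the form given to it in \cite{SV, GL2}.

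\item[(E2)] If $m = p^{r}$ with $p = \operatorname{char} k > 0$, let $\nu_{r}(q)$ be the \'etale sheaf $W_{r}\Omega^{q}_{\log}$. Then $\Z/p^{r}(q) \cong \nu_{r}(q)[-q]$ already in the Zariski topology \cite[\S 8]{GL1}. Thus $\rho$ is the natural map $H^{i-q}_{Zar}(Y, \nu_{r}(q)) \to H^{i-q}_{\et}(Y, \nu_{r}(q))$.
\end{itemize}

\noindent For any \'etale sheaf, Zariski cohomology injects into \'etale cohomology in degrees $\leq 1$. Splitting $\Z/m$ into its primary parts, we therefore have for every $m \geq 1$:
\begin{gather}
\Z/m(q)_{\et} \text{ has no cohomology sheaves in negative degrees;} \label{conn}\\
\rho \text{ is injective on } H^{2q-1}(Y, \Z/m(q)) \text{ for } q = 1, 2. \label{inj}
\end{gather}
The proof of Theorem \ref{intro} uses (E1) and (E2) only through these two statements.

\section{Rost nilpotence}
\subsection{The factorization argument}

\begin{Not} Let $X$ be a smooth projective $k$-scheme. We write $I = I(X)$ for the two-sided ideal of those $\gamma \in \End(M(X))$ with $\gamma_{\overline{k}} = 0$. Given a smooth scheme $S$, a morphism $u: M(S \times X) = M(S) \otimes M(X) \to K$ in $DM$ and $\gamma \in \End(M(X))$, we put
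\[ \gamma^{*}u = u \circ (1_{M(S)} \otimes \gamma). \]
\end{Not}

\noindent This defines a right action of $\End(M(X))$ on the motivic cohomology and the Chow groups of $S \times X$. If $S = X$ has pure dimension $d$ and $c \in CH^{d}(X \times X)$, the action is expressed through composition of correspondences by
\begin{equation} \gamma^{*}c = \gamma^{t} \circ c, \label{transp} \end{equation}
since by (M2) both sides equal $p_{13*}(p_{12}^{*}c \cdot p_{32}^{*}\gamma)$. Note that in this case $I$ is stable under transposition.

We first recall the usual reduction to finite extensions.

\begin{Lem}\label{finite} If $\gamma \in \End(M(X))$ vanishes over some extension $F/k$, then it vanishes over a finite extension $E/k$. In particular, $\gamma$ lies in $I$ and is torsion.
\end{Lem}
\begin{proof} We may assume that $F$ is finitely generated. As $k$ is perfect, $F$ is then the function field of a smooth integral $k$-scheme $T$. After shrinking $T$, the pull-back of $\gamma$ to $X \times X \times T$ is zero. Restricting to a closed point of $T$, with residue field $E$, gives $\gamma_{E} = 0$. Pushing forward to $X \times X$ gives $[E:k]\gamma = 0$.
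\end{proof}

\begin{Prop}\label{main} Let $S$ be smooth, $Y = S \times X$ and $n > i \geq 0$. Then $\rho(\gamma^{*}u) = 0$ for all $\gamma \in I^{n}$ and all $u \in H^{i}(Y, \Z/m(q))$.
\end{Prop}
\begin{proof} By additivity we may take $\gamma = \gamma_{1} \circ \cdots \circ \gamma_{n}$ with $\gamma_{j} \in I$. Choose a finite extension $E/k$ over which every $\gamma_{j}$ vanishes; it is separable because $k$ is perfect. Let $C$ be the complex $[\Spec E \to \Spec k]$ in $Cor_{k}$, placed in degrees $-1$ and $0$, and let $a: \Z \to M(C)$ be induced by the inclusion of the term of degree $0$. We have an exact triangle
\[ M(X_{E}) \xrightarrow{\ \pi\ } M(X) \xrightarrow{1 \otimes a} M(X) \otimes M(C) \to M(X_{E})[1], \]
where $\pi$ is the projection. By (M2), $\gamma_{j} \circ \pi$ is the Chow correspondence obtained by pulling $\gamma_{j}$ back to $X_{E} \times_{k} X = (X \times X)_{E}$, so it is zero. Hence $\gamma_{j} = g_{j} \circ (1 \otimes a)$ for some $g_{j}: M(X) \otimes M(C) \to M(X)$. These factorizations can be multiplied: for any $g: M(X) \otimes M(C)^{\otimes s} \to M(X)$, functoriality of $\otimes$ gives
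\[ g \circ (1 \otimes a^{\otimes s}) \circ g_{j} \circ (1 \otimes a) = g \circ (g_{j} \otimes 1) \circ (1 \otimes a^{\otimes (s+1)}). \]
By induction, $\gamma$ factors through $1 \otimes a^{\otimes n}$. Setting $P = Y \otimes C^{\otimes n}$, we conclude that $\gamma^{*}u$ factors as
\[ \Ztr(Y) \longrightarrow \Ztr(P) \xrightarrow{\ v\ } \Z/m(q)[i], \]
where the first arrow is the inclusion of the term of degree $0$. This factorization was obtained in $DM$, but by (M1) it holds in $D^{-}$. It remains to show that $v_{\et} = 0$.

Write $\Spec(E \otimes_{k} E) = \Spec E \sqcup B$, the first summand being the diagonal. The differential of $C_{E}$ is the identity on this summand, so $C_{E}$ is chain homotopy equivalent to $B[1]$ in $Cor_{E}$. Therefore $P_{E}$ is chain homotopy equivalent to $(Y_{E} \times_{E} B^{n})[n]$. It follows that for every smooth $E$-scheme $T$, the complex
\[ \Ztr(P)(T) = Cor_{E}(T, P_{E}) \]
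is exact outside degree $-n$. Every smooth $k$-scheme has an \'etale cover by such a $T$, so $\Ztr(P)_{\et}$ has cohomology only in degree $-n$. By (\ref{conn}), the target of $v_{\et}$ has cohomology only in degrees $\geq -i > -n$. Thus $v_{\et} = 0$.
\end{proof}

\begin{Cor}\label{chow} Let $S$ be smooth and $Y = S \times X$.
\begin{itemize}
\item[(a)] If $q \geq 1$ and $\rho$ is injective on $H^{2q-1}(Y, \Z/m(q))$, then $I^{2q}$ annihilates $CH^{q}(Y)[m]$.
\item[(b)] If $0 \leq q \leq 2$, then $I^{2q+1}$ annihilates $CH^{q}(Y)$.
\end{itemize}
\end{Cor}
\begin{proof} (a) A class $c: M(Y) \to \Z(q)[2q]$ killed by $m$ can be written as $\delta \circ u$, where $u \in H^{2q-1}(Y, \Z/m(q))$ and $\delta: \Z/m(q)[2q-1] \to \Z(q)[2q]$ is the Bockstein morphism. For $\gamma \in I^{2q}$, Proposition \ref{main} and the hypothesis give $\gamma^{*}u = 0$. Hence $\gamma^{*}c = \delta \circ \gamma^{*}u = 0$.

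(b) The elements of $I$ are torsion by Lemma \ref{finite}, so they send $CH^{q}(Y)$ into its torsion subgroup. For $q = 0$ this subgroup is zero. For $q = 1, 2$ it is annihilated by $I^{2q}$, by (a) and (\ref{inj}).
\end{proof}

\noindent Taking $S = X$ in (a) and using (\ref{inj}) and (\ref{transp}), we already get $I^{5} = 0$ for every smooth projective surface over $k$. We also recover \cite[Th.~2.4]{D1}, which will not be needed for threefolds. Below, $\mathcal{H}^{j}(\Z/p^{r}(d))$ is the Zariski sheafification of $U \mapsto H^{j}_{\et}(U, \Z/p^{r}(d))$.

\begin{Cor}\label{criterion} Let $\operatorname{char} k = p > 0$ and let $X$ have pure dimension $d$. If
\[ H^{d-3}_{Zar}(X \times X, \mathcal{H}^{d+1}(\Z/p^{r}(d))) = 0 \]
for some $r \geq 1$, then every $p$-primary torsion element $\gamma \in I$ is nilpotent.
\end{Cor}
\begin{proof} If $d = 0$ there is no torsion, so let $d \geq 1$ and put $Y = X \times X$. The sheaves $\mathcal{H}^{j}(\Z/p^{r}(d))$ are zero unless $j = d$ or $d+1$ \cite[1.10]{GS}. The Leray spectral sequence for $Y_{\et} \to Y_{Zar}$ therefore gives an exact sequence
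\[ H^{d-3}_{Zar}(Y, \mathcal{H}^{d+1}(\Z/p^{r}(d))) \to H^{d-1}_{Zar}(Y, \nu_{r}(d)) \to H^{d-1}_{\et}(Y, \nu_{r}(d)). \]
By (E2) and the hypothesis, $\rho$ is injective on $H^{2d-1}(Y, \Z/p^{r}(d))$. By Corollary \ref{chow}(a), $I^{2d}$ annihilates $CH^{d}(Y)[p^{r}]$, and so it sends $CH^{d}(Y)[p^{rs}]$ into $CH^{d}(Y)[p^{r(s-1)}]$ for all $s \geq 1$. If $p^{rs}\gamma = 0$, then (\ref{transp}) gives $\gamma^{2ds+1} = 0$.
\end{proof}

\subsection{Supports and the diagonal}

\begin{Def}\label{def} The group $CH_{0}(X)$ is {\em universally supported in dimension $\leq 2$} if $X$ has a closed subset $V$, with components of dimension $\leq 2$, such that $CH_{0}(V_{F}) \to CH_{0}(X_{F})$ is onto for every extension $F/k$.
\end{Def}

\noindent The next lemma holds for every threefold. Its proof cuts the support into smooth locally closed pieces, which suffices because Corollary \ref{chow} does not require $S$ to be projective.

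\begin{Lem}\label{supp} Let $X$ have pure dimension $3$, and let $Z \subset X$ be closed with components of dimension $\leq j$, where $0 \leq j \leq 2$. If $c \in CH^{3}(X \times X)$ restricts to zero on $(X \setminus Z) \times X$, then $\gamma \circ c = 0$ for all $\gamma \in I^{(j+1)^{2}}$.
\end{Lem}
\begin{proof} Give $Z$ its reduced structure, and let $Z'$ be the union of its singular locus and its components of dimension $< j$. Since $k$ is perfect, $S = Z \setminus Z'$ is smooth, and all components of $Z'$ have dimension $< j$. The scheme $S$ is closed in $W = X \setminus Z'$, and is either empty or of pure codimension $3-j$. Tensor its Gysin triangle with $M(X)$ and apply $\Hom_{DM}(-, \Z(3)[6])$. By (M2) and (M3) we obtain an exact sequence
\[ CH^{j}(S \times X) \to CH^{3}(W \times X) \to CH^{3}((X \setminus Z) \times X). \]
Its maps come from the first tensor factor, so they commute with every $\gamma^{*}$. The restriction of $c$ to $W \times X$ comes from the group on the left, which $I^{2j+1}$ annihilates by Corollary \ref{chow}(b). In view of (\ref{transp}), $\gamma \circ c$ restricts to zero on $(X \setminus Z') \times X$ for every $\gamma \in I^{2j+1}$.

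If $j = 0$, then $Z'$ is empty and we are done. Otherwise, induction on $j$ gives $\gamma' \circ \gamma \circ c = 0$ for all $\gamma' \in I^{j^{2}}$, and $j^{2} + 2j + 1 = (j+1)^{2}$.
\end{proof}

\begin{Thm}\label{three} Let $X$ be a smooth projective scheme over the perfect field $k$, with components of dimension $\leq 3$. If $CH_{0}(X)$ is universally supported in dimension $\leq 2$, then $I^{18} = 0$. In particular, $\gamma^{18} = 0$ for every $\gamma \in \End(M(X))$ that vanishes over some extension of $k$.
\end{Thm}
\begin{proof} We first reduce to pure dimension $3$. Let $X' = \coprod_{i} X_{i} \times \mathbb{P}^{3 - \dim X_{i}}$, where the $X_{i}$ are the components of $X$. Let $f: X' \to X$ be the projection and $s$ a constant section. The map $s_{*}: CH_{0}(X_{F}) \to CH_{0}(X'_{F})$ is onto for all $F$, so $X'$ satisfies the hypothesis. The map $\gamma \mapsto M(s) \circ \gamma \circ M(f)$ embeds $I(X)$ multiplicatively in $I(X')$. We may therefore replace $X$ by $X'$.

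Next we decompose the diagonal as in \cite{BS}. Let $V$ be as in Definition \ref{def}. For each generic point $\eta$ of $X$, the restriction of $\Delta$ to $\eta \times X$ is the class of a zero-cycle on $V_{k(\eta)}$. Let $\Delta_{2}$ be the sum of the closures of these zero-cycles in $X \times V$, and put $\Delta_{1} = \Delta - \Delta_{2} \in CH^{3}(X \times X)$. Then $\Delta_{1}$ vanishes on each $\eta \times X$, and hence on $(X \setminus D) \times X$ for some closed $D \subset X$ with components of dimension $\leq 2$. By construction, $\Delta_{2}^{t}$ vanishes on $(X \setminus V) \times X$.

Now let $\alpha, \beta \in I^{9}$. Lemma \ref{supp} gives $\alpha \circ \Delta_{1} = 0$ and $\beta^{t} \circ \Delta_{2}^{t} = 0$. The transpose of the second equation is $\Delta_{2} \circ \beta = 0$. Consequently
\[ \alpha \circ \beta = (\alpha \circ \Delta_{1}) \circ \beta + \alpha \circ (\Delta_{2} \circ \beta) = 0. \]
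Thus $I^{18} = 0$, and the last assertion follows from Lemma \ref{finite}.
\end{proof}

\end{document}
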